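\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\fix}{fix}
\newcommand{\Pow}{\mathscr{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ZF}{\mathsf{ZF}}

\title{Dual Dedekind finiteness and iterated power sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $A$ is dually Dedekind finite when it cannot be mapped onto $A+1$, the result of adding one new point to it.
It is shown that, without the axiom of choice, this point can be worth an entire power set:
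consistently with $\ZF$, there is an infinite set $A$ such that $\Pow^2(A+1)$ maps onto $\Pow^3(A)$.
Then $\Pow^n(A+1)$ is equinumerous with $\Pow^{n+1}(A)$ for all $n\geqslant3$, and no $\Pow^n(A)$ maps onto $\Pow^n(A+1)$.
The levels $2$ and $3$ are best possible.
It is also consistent that $\Pow(A^2)$ maps onto $\Pow^2(\fin(A))$ for some infinite set $A$.
These results answer questions of L\"auchli (1961) and Shen (2021), together with their analogues for all higher iterates of the power set.
\end{abstract}

\maketitle

\section{Introduction}
Dedekind's definition of finiteness~\cite{Dedekind1888} says that a finite set has no room for one more point.
Writing $A+1$ for the set obtained by adding a new element to $A$, one calls $A$ \emph{Dedekind finite}
if there is no injection from $A+1$ into $A$.
In $\ZF$, that is, in set theory without the axiom of choice, such a set need not be finite.
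Several stronger notions were compared by Truss~\cite{Truss1974}.
We recall two of them and extend the second.
Here $\Pow^n$ is the $n$-th iterate of the power set operation, and $\fin(A)$ is the set of finite subsets of $A$.

\begin{definition}
Let $A$ be a set and let $n\in\omega$.
\begin{enumerate}
  \item We call $A$ \emph{power Dedekind finite} if $\Pow(A)$ is Dedekind finite.
  \item We call $A$ \emph{dually Dedekind finite} if $A$ does not map onto $A+1$.
  \item We call $A$ \emph{dually Dedekind finite at level $n$} if $\Pow^n(A)$ does not map onto $\Pow^n(A+1)$.
\end{enumerate}
\end{definition}

Mao and Shen~\cite{Mao2025} proved that dual Dedekind finiteness may survive up to any prescribed Cartesian power of a set and fail at the next one.
Hu, Mao and Shen~\cite{Hu2025} studied it for power sets of amorphous sets.
Our subject is the effect of repeated power sets on the difference between $A$ and $A+1$.

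Power sets tend to erase this difference.
Once $\Pow^n(A)$ maps onto $\Pow^n(A+1)$, the two hierarchies are equinumerous at all later levels.
L\"auchli~\cite{Lauchli1961} proved in $\ZF$ that $2^{\mathfrak{b}+1}=2^{\mathfrak{b}}$ whenever $\mathfrak{b}=2^{\mathfrak{a}}$ for an infinite cardinal $\mathfrak{a}$.
He asked whether the first of the equations
\begin{equation}\label{eq:questions}
2^{2^{\mathfrak{a}+1}}=2^{2^{\mathfrak{a}}},\qquad 2^{2^{\fin(\fin(\mathfrak{a}))}}=2^{2^{\fin(\mathfrak{a})}}
\end{equation}
is provable for all infinite $\mathfrak{a}$ (see also~\cite[p.~132]{Halbeisen2017}).
Shen~\cite{Shen2021} restated this question and asked the same about the second equation.

Behind these questions lies a more basic one.
Must finitely many power sets erase the additional point, and if not, how large can its effect be?
Since $A+1$ injects into $\Pow(A)$, there is always an injection from $\Pow^n(A+1)$ into $\Pow^{n+1}(A)$.
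We show that this crude bound can be attained.

\begin{theorem}\label{main}
Consistently with $\ZF$, there is an infinite, power Dedekind finite set $A$ such that $\Pow^2(A+1)$ maps onto $\Pow^3(A)$.
The cardinality $\mathfrak{a}$ of such a set satisfies
\[
2^{2^{2^{\mathfrak{a}+1}}}=2^{2^{2^{2^{\mathfrak{a}}}}}.
\]
\end{theorem}

Together with known theorems of $\ZF$, this determines exactly the levels at which the phenomenon can occur.

\begin{corollary}\label{cor}
Assume that $\ZF$ is consistent.
\begin{enumerate}[label=\upshape(\arabic*)]
  \item The existence of an infinite set $A$ such that $\Pow^n(A+1)$ maps onto $\Pow^{n+1}(A)$ is consistent with $\ZF$ if and only if $n\geqslant2$.
  \item The existence of an infinite set $A$ such that $\Pow^n(A+1)$ is equinumerous with $\Pow^{n+1}(A)$ is consistent with $\ZF$ if and only if $n\geqslant3$.
  \item Consistently with $\ZF$, some infinite set is dually Dedekind finite at every level.
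\end{enumerate}
\end{corollary}

The same method applies to the second equation in~\eqref{eq:questions}.

\begin{theorem}\label{second}
Consistently with $\ZF$, there is an infinite set $A$ such that $\Pow(A^2)$ maps onto $\Pow^2(\fin(A))$.
For such a set and all $n\geqslant2$, the sets $\Pow^n(A^2)$, $\Pow^n(\fin(\fin(A)))$ and $\Pow^{n+1}(\fin(A))$ are equinumerous.
\end{theorem}

Thus neither equation in~\eqref{eq:questions} is provable, and neither becomes provable when further exponentials are applied to both sides.

The closest earlier result is due to Peng, Shen and Wu~\cite{PengShenWu},
who solved the dual Specker problem by constructing a model with an infinite set $X$ whose square maps onto $\Pow(X)$.
As $\Pow^2(A+1)$ is equinumerous with $\Pow^2(A)^2$, Theorem~\ref{main} says that $X$ can be a double power set.
In their construction $X$ is the set of atoms, on which structure can be imposed freely.
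Here the main task is to find pairs of elements of a full double power set that no single element determines.
We borrow from~\cite{PengShenWu} the idea of labeling the objects of one layer by codes for subsets that depend only on earlier layers.
The use of finite conditions on a Dedekind finite set to avoid adding certain subsets
goes back to Monro~\cite{Monro1973}; see also Karagila and Schlicht~\cite{Karagila2020}.

\section{Adding a surjection onto a power set}
Our models are obtained in three steps: we build a permutation model, transfer a part of it to $\ZF$, and then force.
This section carries out the last two steps in general.
Background on permutation models can be found in~\cite[Chap.~8]{Halbeisen2017} and~\cite[Chap.~4]{Jech1973}.

We work in set theory with atoms and choice.
Let $\mathcal{G}$ be a group of permutations of the atoms, acting on all sets in the usual way.
Write $\fix(q)$ for the subgroup that fixes every element of $q$.
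Let $S_0\subseteq S_1\subseteq\cdots$ be sets fixed by $\mathcal{G}$, with union $S$.
A \emph{support} of $x$ is a finite set $q\subseteq S$ such that $\fix(q)$ fixes $x$.
Assume that every atom has a support, and let $\mathcal{V}$ be the permutation model of hereditarily supported sets.

By the Jech--Sochor theorem~\cite[Theorem~6.1]{Jech1973}, for every ordinal $\xi$ there is a model $N$ of $\ZF$ containing a set
whose $\xi$-th iterated power set in $N$ is $\in$-isomorphic to the $\xi$-th iterated power set of the set of atoms in $\mathcal{V}$.
We always take $\xi$ large enough to cover the sets under discussion and their power sets, and we identify these sets with their copies in $N$.

We also need the separation lemma of Neumann~\cite[Lemma~2.3]{Neumann1976}.

\begin{lemma}\label{neumann}
Let a group $\mathcal{H}$ act on a set, and let $F,F'$ be finite subsets of that set.
If every element of $F$ has an infinite orbit, then $\pi[F]\cap F'=\varnothing$ for some $\pi\in\mathcal{H}$.
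\end{lemma}

\begin{lemma}\label{forcing}
Let $W$, $X$ and $Y_n$ \textup{($n\in\omega$)} be nonempty sets in $\mathcal{V}$ that are fixed by $\mathcal{G}$.
Suppose that the $Y_n$ are pairwise disjoint, with union $Y$, and that the following hold.
\begin{enumerate}[label=\upshape(C\arabic*)]
  \item Every element of $Y_n$ has a support contained in $S_{n+1}$.
  \item If $q\subseteq S_n$ is finite, $x\in X$, and $y\in Y_l$ with $l\geqslant n$, then $y$ has an infinite orbit under $\fix(q\cup\{x\})$.
  \item For every finite $q\subseteq S$, only finitely many $y\in Y$ have a finite orbit under $\fix(q\cup\{w\})$ for some $w\in W$.
\end{enumerate}
Then $N$ has a generic extension which contains no new subsets of $W$, and in which $Y$ maps onto $\Pow(X)$.
\end{lemma}
\begin{proof}
We define $P_n$ and $Z_n$ by recursion.
Let $P_n$ consist of the finite partial functions $p$ on $\bigcup_{l<n}Y_l$ such that $p(y)\in Z_l$ whenever $y\in\dom(p)\cap Y_l$.
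Let $Z_n$ consist of the subsets of $P_n\times X$ that have a support contained in $S_n$.
All these sets are fixed by $\mathcal{G}$, so both sequences belong to $\mathcal{V}$.
By (C1), each member of $P_n$ has a support contained in $S_n$.
Order $P=\bigcup_nP_n$ by extension.

For a set $\tau$ of pairs, say that $p$ \emph{forces} $z\in\tau$ if every extension of $p$
is compatible with some $p'$ such that $(p',z)\in\tau$.
We first prove the following.
\begin{itemize}
  \item[$(*)$] Let $p_0\subseteq p$ be conditions, and let $\mathcal{H}\leqslant\mathcal{G}$ fix $p_0$, $z$ and $\tau$.
  Suppose that each point of $\dom(p)\setminus\dom(p_0)$ has an infinite $\mathcal{H}$-orbit.
  If $p$ forces $z\in\tau$, then so does $p_0$.
\end{itemize}
Let $r$ extend $p_0$. By Lemma~\ref{neumann}, some $\pi\in\mathcal{H}$ moves $\dom(p)\setminus\dom(p_0)$ off $\dom(r)$.
Then $\pi p$ is compatible with $r$ and forces $z\in\tau$. This proves $(*)$.

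Next we show that $\mathcal{V}$ satisfies two statements.
\begin{enumerate}[label=(\alph*)]
  \item For every $\tau\subseteq P\times W$, there are densely many $p^*$ such that, for all $w\in W$,
        if some extension of $p^*$ forces $w\in\tau$, then $p^*$ does.
  \item For every $\tau\subseteq P\times X$, there is an $n$ such that the set
        \[
        \tau'=\{(p,x)\in P_n\times X\mid p\text{ forces }x\in\tau\}
        \]
        belongs to $Z_n$, and whenever $p\in P$ forces $x\in\tau$, so does its restriction to $\bigcup_{l<n}Y_l$.
\end{enumerate}

For (a), let $p\in P$, let $q$ support both $p$ and $\tau$, and let $Y'$ be the finite set described in (C3).
Then $\fix(q)$ fixes $Y'$, and $\dom(p)\subseteq Y'$.
Extend $p$ to a condition $p^*$ with domain $Y'$ by giving all new points the value $\varnothing$.
Then $\fix(q)$ fixes $p^*$, and $(*)$ applies with $p_0=p^*$ and $\mathcal{H}=\fix(q\cup\{w\})$.

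For (b), choose $n$ such that $\tau$ has a support contained in $S_n$. This is also a support of $\tau'$.
If $p$ forces $x\in\tau$, let $p_0\in P_n$ be its restriction, and let $q\subseteq S_n$ support both $p_0$ and $\tau$.
By (C2), $(*)$ applies with $\mathcal{H}=\fix(q\cup\{x\})$.

Statements (a) and (b) quantify only over sets of bounded rank, so they hold in $N$.
Let $H\subseteq P$ be generic over $N$, and put $\tau^H=\{z\mid(p,z)\in\tau\text{ for some }p\in H\}$.
Every subset of $W$ or $X$ in $N[H]$ has the form $\tau^H$ for some $\tau\in N$ as in (a) or (b), respectively.
By (a), there are no new subsets of $W$.
By (b), every subset of $X$ equals $\tau^H$ for some $\tau\in\bigcup_nZ_n$.
Each $Y_n$ is infinite by (C2), so by genericity the function $f=\bigcup H$ maps $Y_n$ onto $Z_n$.
Hence $y\mapsto f(y)^H$ maps $Y$ onto $\Pow(X)^{N[H]}$.
\end{proof}

\section{The main construction}
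Fix $k\geqslant1$ and put $m=2^{k+1}-1$. Theorem~\ref{main} will be the case $k=1$.
We shall apply Lemma~\ref{forcing} with $X=\Pow^2(A)^k$.
The elements of $Y$ will come from colorings of $\Pow(A)$ with the colors $0,\dots,m$.
Since $m>2^k$, such a coloring can be altered without affecting $k$ given subsets of $\Pow(A)$, and this will give (C2).
Each alteration will depend on its own generic parameter, and this will give (C3).

The atoms form two disjoint countably infinite sets $A$ and $J$. The members of $J$ are called \emph{indices}.
Let $B$ be a countable Boolean algebra of subsets of $A$ that contains all finite sets,
and in which every infinite member is the union of two disjoint infinite members.
For instance, identify $A$ with $\mathbb{Q}$ and take the finite unions of intervals with endpoints in $\mathbb{Q}\cup\{\pm\infty\}$.

The \emph{class} of $b\in B$ is $[b]=\{b'\in B\mid b\sd b'\text{ is finite}\}$.
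For $E\subseteq B$, put $\bar E=\{[b]\mid b\in E\}$.
We write $+$ for symmetric difference in the Boolean algebra $\bar B$.

A \emph{frame} is a finite subalgebra $E$ of $B$ whose minimal nonempty members, called \emph{cells}, are singletons or infinite.
Let $F_E$ be the union of the singleton cells.
A member of $E$ is determined by its class and its intersection with $F_E$, and these two can be prescribed independently.
For a class $u=[b]$, let $\bar E[u]$ be the algebra generated by $\bar E$ and $u$.
We say that $u$ is \emph{free over} $E$ if $e\cap b$ and $e\setminus b$ are infinite for every infinite cell $e$.
In that case the coset $u+\bar E$ is called the \emph{block} of $u$.
Inspecting one cell at a time, we see that
\begin{equation}\label{eq:free}
\text{if $u\in\bar E[v]$ is free over $E$, then $v\in u+\bar E$.}
\end{equation}
No member of $\bar E$ is free over $E$.

A set $F\subseteq A$ \emph{controls} a function $c$ on a class $u$ if, for $b\in u$, the value $c(b)$ depends only on $b\cap F$.
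A \emph{coloring} is a function $c:B\to\{0,\dots,m\}$ which, on each class, is controlled by some finite set
and is either identically zero or nowhere zero.
Its \emph{shadow} is the set of classes on which it is nonzero.
A \emph{configuration} is a family $h=\langle h_j\rangle_{j\in J}$ of colorings.
It is determined by its \emph{coordinates} $h_j{\upharpoonright}u$, each of which ranges over a countable set.
So the configurations form a Polish space, namely a countable product of countable discrete spaces.

A \emph{rule} is a tuple $(E,s,i,\alpha,\beta)$, where $E$ is a frame, $s\subseteq J$ is finite, $i\in s$, and $\alpha,\beta:E\to\{1,\dots,m\}$.
Order $J$ in type $\omega$. Assign to each $j\in J$ a number $\lambda_j\in\omega$ and an object $r_j$, which is either $\varnothing$ or a rule.
By bookkeeping, we can do this so that all indices occurring in $r_j$ precede $j$,
and every possible pair $(\lambda,r)$ is assigned to infinitely many indices.
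Let $\mathcal{G}_0$ be the group of permutations $\pi$ of $A\cup J$ such that $\pi A=A$, $\pi B=B$,
and $\lambda_{\pi j}=\lambda_j$ and $r_{\pi j}=\pi r_j$ for all $j$.
It acts on configurations by $(\pi h)_{\pi j}(\pi b)=h_j(b)$.

A \emph{context} is a pair $(E,s)$, where $E$ is a frame and $s\subseteq J$ is finite,
such that $E'\subseteq E$ and $s'\subseteq s$ whenever $j\in s$ and $r_j=(E',s',i,\alpha,\beta)$.
It is \emph{$h$-closed} if $F_E$ controls $h_j$ on $u$ for all $j\in s$ and $u\in\bar E$.
Every finite subset of $B\cup J$ lies in a context.
Every context can be made $h$-closed by adding finitely many singletons, which changes neither $s$ nor $\bar E$.

An \emph{isomorphism} $\varphi$ of contexts consists of a Boolean isomorphism of the frames, under which singletons correspond to singletons,
and a bijection of the index sets such that $\lambda_{\varphi j}=\lambda_j$ and $r_{\varphi j}$ is the transport of $r_j$ along $\varphi$.
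A \emph{match of $h$ into $g$} is an isomorphism $\varphi$ from an $h$-closed context $(E,s)$ onto a $g$-closed context such that
\[
g_{\varphi j}(\varphi b)=h_j(b)\qquad\text{for all $j\in s$ and $b\in E$.}
\]

The following definition is a version of Fra\"iss\'e's extension property.
We call $g$ \emph{generic} if, for every configuration $h$, every match $\varphi$ of $h$ into $g$ with domain $(E,s)$,
every $h$-closed context $(D,t)$ containing $(E,s)$, and every finite $K\subseteq\bar B\cup J$,
there is a match $\psi\supseteq\varphi$ of $h$ into $g$ with domain $(D,t)$ such that
\[
[\psi b]\notin K\text{ for all }b\in D\text{ with }[b]\notin\bar E,\qquad\psi j\notin K\text{ for all }j\in t\setminus s.
\]

\begin{lemma}\label{comeager}
The generic configurations form a comeager set.
\end{lemma}
\begin{proof}
An instance of the definition is specified by $\varphi$, $(D,t)$, $K$, and the values $h_j(b)$ for $j\in t$ and $b\in D$.
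So there are countably many instances.
Whether a given isomorphism is a match depends on finitely many coordinates of $g$, so each instance defines an open set.

For density, consider a nonempty basic open set.
Shrinking it, we may assume that it prescribes exactly the coordinates in $s'\times\bar E'$,
where $(E',s')$ is a context containing the range of $\varphi$ and $K\subseteq\bar E'\cup s'$.
We may also assume that $\varphi$ is a match of $h$ into its members.

Each infinite cell $e$ of $E$ is divided by $D$ into some singletons and some infinite cells.
Divide $\varphi e$ into the same numbers of singletons and infinite members of $B$,
in such a way that each infinite part has infinite intersection with every infinite cell of $E'$ inside $\varphi e$.
This extends $\varphi$ to an isomorphism $\psi$ on $D$.
The only classes in $\bar E'$ that are represented in $\psi[D]$ are those represented in $\varphi[E]$.
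Now send the indices in $t\setminus s$, in increasing order, to distinct indices outside $s'$ with the required values of $\lambda$ and $r$.

For $j\in t$ and $b\in D$, prescribe that $g_{\psi j}(\psi b)=h_j(b)$ and that $F_{\psi[D]}$ controls $g_{\psi j}$ on $[\psi b]$.
This concerns a previously prescribed coordinate only if $j\in s$ and $[b]\in\bar E$.
There the two prescriptions agree, since $\varphi$ is a match. Hence the basic open set contains a $g$ for which $\psi$ is as required.
\end{proof}

\begin{lemma}\label{extend}
If $g$ and $h$ are generic, then every match of $h$ into $g$ extends to some $\pi\in\mathcal{G}_0$ with $\pi h=g$.
\end{lemma}
\begin{proof}
The inverse of a match is a match.
Using the genericity of $g$ and $h$ alternately, we obtain an increasing sequence of matches whose domains and ranges exhaust $B$ and $J$.
The resulting automorphism of $B$ permutes the singletons, so it is induced by a permutation of $A$.
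\end{proof}

We shall also use the following consequence of genericity. Let $E$ be a frame.
Any behavior of finitely many colorings on $\bar E[u]\setminus\bar E$ that is controlled by $F_E$ can be prescribed for finitely many given $g_j$,
and it is then realized by classes $u$ in infinitely many blocks.
To see this, take a $g$-closed context containing $E$ and the given indices,
and extend its identity match to the frame obtained by adding a set whose class is free over that context.
In particular, the shadows of $g_i$ and $g_j$ differ on infinitely many classes when $i\neq j$.

Next we define the alterations. Let $h$ be a configuration, let $E$ be a frame, and let $i\in s\subseteq J$.
A class $u$ is \emph{suitable} for $(E,s,i)$ if it is free over $E$ and, within $\bar E[u]\setminus\bar E$,
the shadow of $h_i$ is $u+\bar E$ and the shadow of $h_l$ is empty for every $l\in s\setminus\{i\}$.
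Each member of a class in $u+\bar E$ is uniquely of the form $b\sd e$, where $b\in u$, $b\cap F_E=\varnothing$ and $e\in E$.
We say that $h_i$ \emph{reads} $\alpha$ at $u$ if $h_i(b\sd e)=\alpha(e)$ for all such $b$ and $e$.

Let $r_j=(E,s,i,\alpha,\beta)$. We say that $j$ is \emph{active} at $u$ if $u$ is suitable for $(E,s,i)$
and is the only member of its block in the shadow of $h_j$.
Define $\theta_j(h)$ as follows. Whenever $j$ is active at $u$ and $h_i$ reads one of $\alpha,\beta$ at $u$,
change $h_i$ on the block of $u$ so that it reads the other. Change nothing else.
If $r_j=\varnothing$, then $j$ is nowhere active and $\theta_j$ is the identity.

Activity depends only on shadows, $\theta_j$ changes no shadow, and $j$ is active at no more than one class in each block.
So $\theta_j$ is a well-defined involution.
It is a homeomorphism, because each coordinate of $\theta_j(h)$ depends on finitely many coordinates of $h$.
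Moreover, $\pi\theta_j\pi^{-1}=\theta_{\pi j}$ for all $\pi\in\mathcal{G}_0$.

Let $\Gamma_s$ be the group generated by the $\theta_j$ with $j\in s$, and let $\Gamma=\Gamma_J$.
The definition shows the following, for every context $(E,s)$ and every $l\in s$.
\begin{enumerate}[label=(L\arabic*)]
  \item For $j\in s$, the restriction of $\theta_j(h)_l$ to a coset of $\bar E$ is determined by the restriction of $h_l$
        to that coset and the set of classes in that coset at which $j$ is active.
  \item For $\gamma\in\Gamma_s$, the coloring $\gamma(h)_l$ is determined by $h_l$ and the shadows of the $h_j$ with $j\in s$.
\end{enumerate}

Since $\Gamma$ is a countable group of homeomorphisms, Lemma~\ref{comeager} gives a configuration $g$ such that every member of $\Gamma g$ is generic.
Put
\[
\mathcal{G}=\{\pi\in\mathcal{G}_0\mid\pi g\in\Gamma g\},\qquad C_i=\{h_i\mid h\in\Gamma g\},\qquad C=\bigcup_{i\in J}C_i.
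\]
As $\mathcal{G}_0$ normalizes $\Gamma$, the set $\mathcal{G}$ is the stabilizer of the orbit $\Gamma g$, and $\pi C_i=C_{\pi i}$ for all $\pi\in\mathcal{G}$.
Let $\mathcal{V}$ be the permutation model determined by $\mathcal{G}$ and the sets
\[
S_n=B\cup J\cup\bigcup\{C_i\mid\lambda_i<n\}.
\]
For a context $(E,s)$, let $\mathcal{G}_{E,s}=\fix(E\cup s\cup\{g_i\mid i\in s\})$.
By (L2), this group fixes $\gamma(g)_i$ for all $\gamma\in\Gamma_s$ and $i\in s$.
Hence every member of $\mathcal{V}$ is fixed by $\mathcal{G}_{E,s}$ for all sufficiently large contexts $(E,s)$.

Write $c\approx c'$ if the colorings $c,c'$ agree on all but finitely many classes, and let $Y=C/{\approx}$.
All members of $C_i$ have the shadow of $g_i$, so each $y\in Y$ is contained in a unique $C_i$.
We call this $i$ the index of $y$.
Let $Y_n$ consist of the elements of $Y$ whose index $i$ satisfies $\lambda_i=n$.
The sets $Y_n$ are nonempty and fixed by $\mathcal{G}$, and (C1) holds.

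\begin{lemma}\label{powerset}
In $\mathcal{V}$, we have $\Pow(A)=B$, and $B$ is Dedekind finite.
\end{lemma}
\begin{proof}
Let $(E,s)$ be $g$-closed, and let $a,a'$ lie in the same infinite cell of $E$.
The identity on $(E,s)$ extends to a match of $g$ into $g$ that sends $\{a\}$ to $\{a'\}$.
By Lemma~\ref{extend}, some member of $\mathcal{G}_{E,s}$ moves $a$ to $a'$.
So every subset of $A$ fixed by $\mathcal{G}_{E,s}$ belongs to the finite set $E$. Both assertions follow.
\end{proof}

The next lemma gives (C2), and it is where the number of colors matters.

\begin{lemma}\label{key}
Let $y\in Y$ have index $i$, let $q\subseteq S$ be finite and disjoint from $C_i$, and let $x\in\mathcal{V}$ be a $k$-tuple of subsets of $B$.
Then $y$ has an infinite orbit under $\fix(q\cup\{x\})$.
\end{lemma}
\begin{proof}
The model depends only on the orbit $\Gamma g$.
Replacing $g$ by another member of this orbit, we may assume that $g_i\in y$.
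Choose a $g$-closed context $(E,s)$ such that $i\in s$, the group $\mathcal{G}_{E,s}$ fixes $x$,
and every element of $q$ either lies in $E\cup s$ or has the form $\gamma(g)_l$ with $\gamma\in\Gamma_s$ and $l\in s\setminus\{i\}$.

Let $\Omega$ be the set of $h\in\Gamma g$ such that the identity on $(E,s)$ is a match of $g$ into $h$.
For $h\in\Omega$, Lemma~\ref{extend} gives a $\pi_h\in\mathcal{G}$ that is the identity on $(E,s)$ and satisfies $\pi_hg=h$.
Two such permutations differ by a member of $\mathcal{G}_{E,s}$, so $x^h=\pi_hx$ depends only on $h$. In particular, $x^g=x$.
Let $x^h(b)\in\{0,1\}^k$ record which components of $x^h$ contain $b$.

Suppose that $h,h'\in\Omega$ and that $\varphi$ is a match of $h$ into $h'$ extending the identity on $(E,s)$. Then
\begin{equation}\label{eq:local}
x^h(b)=x^{h'}(\varphi b)\qquad\text{for all $b\in B$ in the domain of $\varphi$.}
\end{equation}
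Indeed, $\varphi$ extends to some $\sigma\in\mathcal{G}_0$ with $\sigma h=h'$, and $\sigma\pi_h$ is a possible choice of $\pi_{h'}$.
We draw two consequences.
\begin{enumerate}[label=(\roman*)]
  \item If $b\in v$, and $h_l$ and $h'_l$ agree on all classes in $\bar E[v]$ for all $l\in s$, then $x^h(b)=x^{h'}(b)$.
  \item For each $\alpha:E\to\{1,\dots,m\}$, there is a function $T_\alpha:E\to\{0,1\}^k$ with the following property.
        If $h\in\Omega$, the class $u$ is suitable for $(E,s,i)$, and $h_i$ reads $\alpha$ at $u$,
        then $x^h(b\sd e)=T_\alpha(e)$ for all $e\in E$ and all $b\in u$ disjoint from $F_E$.
\end{enumerate}
For (i), take $\varphi$ to be the identity on an $h$-closed context $(D,s)$ with $E\cup\{b\}\subseteq D$ and $\bar D=\bar E[v]$.
For (ii), let $(h,u,b)$ and $(h',u',b')$ be two instances.
The algebra $D$ generated by $E\cup\{b\}$ is a frame with $F_D=F_E$, and $(D,s)$ is $h$-closed; the same holds for $b'$ and $h'$.
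The isomorphism that fixes $(E,s)$ and sends $b$ to $b'$ is a match of $h$ into $h'$, so~\eqref{eq:local} applies.

Since $m^{|E|}>2^{k|E|}$, there are $\alpha\neq\beta$ with $T_\alpha=T_\beta$.
Let $j$ be any of the infinitely many indices with $r_j=(E,s,i,\alpha,\beta)$, and put $h=\theta_j(g)$.
Only classes free over $E$ are altered, so $h\in\Omega$.

We claim that $x^h=x$. Let $b\in B$.
If $[b]$ lies in an altered block, then $x^h(b)=x^g(b)$ by (ii), because $T_\alpha=T_\beta$.
Otherwise, by~\eqref{eq:free}, the algebra $\bar E[[b]]$ contains no altered class, and (i) gives the same conclusion.

Thus $\pi_h$ fixes $x$. For $\gamma\in\Gamma_s$ and $l\in s\setminus\{i\}$, it follows from (L2) that
\[
\pi_h(\gamma(g)_l)=\gamma(h)_l=\gamma(g)_l.
\]
Hence $\pi_h\in\fix(q\cup\{x\})$. Also, $\pi_h$ sends $g_i$ to $\theta_j(g)_i$.

Finally, let $j'\neq j$ have the same rule.
By genericity, there are infinitely many blocks that miss the shadow of $g_{j'}$
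and contain a class at which $j$ is active and $g_i$ reads $\alpha$.
On each of them, $\theta_j$ alters $g_i$ and $\theta_{j'}$ does not.
So $\theta_j(g)_i\not\approx\theta_{j'}(g)_i$, and the orbit of $y$ is infinite.
\end{proof}

Condition (C3) requires two more lemmas. For a context $(E,s)$, let $Y(s)$ be the set of
$\approx$-equivalence classes of the colorings $\gamma(g)_i$ with $\gamma\in\Gamma_s$ and $i\in s$.

\begin{lemma}\label{finite}
For every context $(E,s)$, the set $Y(s)$ is finite.
\end{lemma}
\begin{proof}
Fix $i\in s$. In each coset of $\bar E$ in $\bar B$, choose a class $v$ and a set $b\in v$ disjoint from $F_E$.
The \emph{state} of this coset in a configuration $h$ consists of the following:
\begin{enumerate}
  \item the set of pairs $(j,d)\in s\times\bar E$ such that $j$ is active at $v+d$;
  \item the set of $d\in\bar E$ such that $F_E$ controls $h_i$ on $v+d$;
  \item the function $e\mapsto h_i(b\sd e)$ on $E$.
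\end{enumerate}
There are finitely many states.
Let $j\in s$. The frame in $r_j$ is contained in $E$, so $\theta_j$ alters $h_i$ only on classes where $h_i$ is controlled by $F_E$,
and the new values are again controlled by $F_E$.
Whether and how it does so can be read off the state.
Hence the state of a coset in $\theta_j(h)$ is a function of its state in $h$, and this function is the same for all cosets.

Each $\gamma\in\Gamma_s$ therefore induces a map on the finite set of states that occur.
This map determines $\gamma(g)_i$ on the classes where $g_i$ is controlled by $F_E$, and on the other classes $\gamma(g)_i$ agrees with $g_i$.
So there are only finitely many colorings $\gamma(g)_i$.
\end{proof}

\begin{lemma}\label{thin}
Let $(E,s)$ be a $g$-closed context and let $w\in B$.
If $y\in Y$ has a finite orbit under $\mathcal{G}_{E,s}\cap\fix(\{w\})$, then $y\in Y(s)$.
\end{lemma}
\begin{proof}
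Let $\gamma(g)_i\in y$, where $\gamma$ is a fixed word in the $\theta_j$.
Choose a $g$-closed context $(D,t)$ containing $(E,s)$, $w$, $i$, and all indices occurring in $\gamma$.
Then $(D,s)$ is also a $g$-closed context.
By genericity and Lemma~\ref{extend}, there are $\pi_0,\pi_1,\ldots\in\mathcal{G}_0$ that fix $g$, are the identity on $(D,s)$,
and send $t\setminus s$ to pairwise disjoint sets.
They belong to $\mathcal{G}_{E,s}\cap\fix(\{w\})$, so two of them agree on $y$.
Hence some $\rho\in\mathcal{G}_0$ fixes $g$ and $y$, is the identity on $(D,s)$, and satisfies $\rho[t\setminus s]\cap t=\varnothing$.

Since $\rho$ fixes $y$, it fixes the index $i$, and so $i\in s$.
Let $\gamma^\rho$ be the word obtained from $\gamma$ by replacing each $\theta_j$ with $\theta_{\rho j}$. Then
\[
\gamma^\rho(g)_i=\rho(\gamma(g)_i)\approx\gamma(g)_i.
\]
Let $K$ be the finite set of classes on which these two colorings differ.
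Let $\gamma'\in\Gamma_s$ be obtained from $\gamma$ by deleting all letters $\theta_j$ with $j\notin s$.
It suffices to prove that $\gamma(g)_i(b)=\gamma'(g)_i(b)$ whenever $[b]\notin\bar D$.

Fix such a $b$, and choose a frame $D'\supseteq D\cup\{b\}$ such that $(D',t)$ is $g$-closed.
Put $t^*=t\cup\rho[t]$, so that $(D,t^*)$ is a $g$-closed context.
Let $h$ be obtained from $g$ by making $h_j$ zero on all classes outside $\bar D$, for each $j\in t^*\setminus t$.
Then $(D',t^*)$ is $h$-closed, and the identity on $(D,t^*)$ is a match of $h$ into $g$.
Extend it to a match $\psi$ with domain $(D',t^*)$ such that $[\psi b]\notin K$.

The restriction of $\psi$ to $(D',t)$ is a match of $g$ into $g$.
It therefore extends to a member of $\mathcal{G}_0$ that fixes $g$ and is the identity on $t$.
This permutation fixes both $\gamma(g)_i$ and $\gamma'(g)_i$, so each of these colorings takes the same value at $b$ as at $\psi b$.

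For $j\in t^*\setminus t$, the shadow of $g_j$ misses the coset $[\psi b]+\bar D$, so $j$ is not active anywhere in that coset.
By (L1), the colorings $\gamma^\rho(g)_i$ and $\gamma'(g)_i$ agree on that coset. Consequently,
\[
\gamma(g)_i(b)=\gamma(g)_i(\psi b)=\gamma^\rho(g)_i(\psi b)=\gamma'(g)_i(\psi b)=\gamma'(g)_i(b).\qedhere
\]
\end{proof}

We can now prove a general form of Theorem~\ref{main}.
As in~\cite{Mao2025}, the change of behavior can be placed at any prescribed Cartesian power.

\begin{theorem}\label{general}
For each $k\geqslant1$, it is consistent with $\ZF$ that there is an infinite, power Dedekind finite set $A$
such that, for $M=\Pow^2(A)$, the set $M^{k+1}$ maps onto $\Pow(M^k)$.
In that case $M^{k+1}$ is the least power of $M$ that maps onto $\Pow(M)$.
\end{theorem}
\begin{proof}
In $\mathcal{V}$, put $M=\Pow(B)$, $X=M^k$ and $W=\omega\times B$.
We have already noted (C1). Condition (C2) follows from Lemma~\ref{key}, and (C3) follows from Lemmas~\ref{finite} and~\ref{thin}.
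A coloring takes at most $2^{k+1}$ values, so it is coded by $k+1$ subsets of $B$.
Hence $M^{k+1}$ maps onto $Y$ in $\mathcal{V}$, and therefore in $N$.

Pass to the extension given by Lemma~\ref{forcing}.
It has no new subsets of $\omega\times B$, and so no new subsets of $A$ or $B$ and no new functions from $\omega$ to $B$.
By Lemma~\ref{powerset}, the infinite set $A$ is power Dedekind finite there, and $M=\Pow^2(A)$.
Finally, $M^{k+1}$ maps onto $Y$, which maps onto $\Pow(M^k)$.

For the last assertion, note that $\Pow(M^k)$ maps onto $\Pow(M)$.
L\"auchli's equation $2^{\mathfrak{b}+1}=2^{\mathfrak{b}}$, with $\mathfrak{b}=|\Pow(A)|$, shows that $(k+1)\times M$ is equinumerous with $M$.
So $M^{k+1}$ injects into $\Pow(M)$.
If $M^k$ mapped onto $\Pow(M)$, it would then map onto $M^{k+1}$ and hence onto $\Pow(M^k)$, contrary to Cantor's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
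Take $k=1$ in Theorem~\ref{general}.
Since $\Pow(A+1)$ is equinumerous with $2\times\Pow(A)$, the set $\Pow^2(A+1)$ is equinumerous with $M^2$, and so it maps onto $\Pow^3(A)$.

A surjection from $U$ onto $U'$ induces both a surjection from $\Pow(U)$ onto $\Pow(U')$ and an injection from $\Pow(U')$ into $\Pow(U)$.
Hence $\Pow^n(A+1)$ maps onto $\Pow^{n+1}(A)$ for $n\geqslant2$, and $\Pow^{n+1}(A)$ injects into $\Pow^n(A+1)$ for $n\geqslant3$.
In the latter case the two sets are equinumerous by the Cantor--Bernstein theorem.
This proves Theorem~\ref{main} and the positive halves of (1) and (2).

If $\Pow^n(A)$ mapped onto $\Pow^n(A+1)$ for some $n$, it would do so for some $n\geqslant2$.
It would then map onto $\Pow^{n+1}(A)$, contrary to Cantor's theorem. This proves (3).

For the negative halves of (1) and (2), it suffices to consider $n=1$ and $n=2$, respectively.
Peng and Shen~\cite{PengShen2024} proved in $\ZF$ that $\omega\times U$ does not map onto $\Pow(U)$ for any infinite set $U$.
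Taking $U=\Pow(A)$ excludes $n=1$ in (1).
Specker~\cite{Specker1954} proved in $\ZF$ that $\Pow(U)$ does not inject into $U^2$ for any infinite set $U$.
Taking $U=\Pow^2(A)$ excludes $n=2$ in (2).
\end{proof}

\section{Binary relations and families of finite sets}
We turn to Theorem~\ref{second}.
The construction rests on the fact that a family of subsets of a three-element set cannot define a cyclic order on it.
A related parity argument appears in~\cite{Shen2021}.

Let $V$ be the vector space of finitely supported sequences over $\mathbb{F}_2$, with the dot product. The set of atoms is now
\[
A=\{a_{n,t,z}\mid n\in\omega,\ t\in V,\ z\in\mathbb{Z}/3\mathbb{Z}\}.
\]
The three atoms with given $n$ and $t$ form the \emph{triple} $(n,t)$. For $n\in\omega$ and $v\in V$, let
\[
R_{n,v}=\bigl\{(a_{n,t,z},a_{n,t,z+\varepsilon})\bigm|t\in V,\ z\in\mathbb{Z}/3\mathbb{Z},\ \varepsilon=(-1)^{t\cdot v}\bigr\}.
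\]
Let $C_n$ be the set of relations obtained from some $R_{n,v}$ by reversing it on finitely many triples.
Let $Y_n$ be the quotient of $C_n$ modulo finite differences, and let $y_{n,v}\in Y_n$ be the equivalence class of $R_{n,v}$.
If $v\neq0$, then $t\cdot v=1$ for infinitely many $t$. So the $y_{n,v}$ are pairwise distinct.

Let $\mathcal{G}$ be the group of permutations of $A$ that fix each $C_n$ setwise.
Let $\mathcal{V}$ be the permutation model determined by $\mathcal{G}$ and the sets $S_n=A\cup\bigcup_{l<n}C_l$.
We use three kinds of members of $\mathcal{G}$.
\begin{enumerate}
  \item A \emph{rotation} permutes each triple cyclically. It fixes every member of every $C_n$.
  \item Given $l\in\omega$, $v\in V$ and a finite set $\Phi$ of triples, the corresponding \emph{flip} sends $a_{l,t,z}$ to $a_{l,t,-z}$
        whenever $t\cdot v=1$ and $(l,t)\notin\Phi$, and fixes all other atoms.
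        It sends $y_{l,v'}$ to $y_{l,v'+v}$ and fixes every member of $C_n$ for $n\neq l$.
  \item Given $f,e\in V$ with $f\cdot e=0$, the corresponding \emph{transvection} sends $a_{n,t,z}$ to $a_{n,t+(t\cdot e)f,z}$.
        It sends $R_{n,v}$ to $R_{n,v+(f\cdot v)e}$.
\end{enumerate}

\begin{lemma}\label{triples}
Conditions \textup{(C1)--(C3)} hold for $W=\fin(A)$, $X=\Pow(\fin(A))^{\mathcal{V}}$ and the sets $Y_n$.
\end{lemma}
\begin{proof}
Condition (C1) is clear.

For (C2), let $q\subseteq S_n$ be finite, let $x\in X$, and let $l\geqslant n$.
Choose a support $q'$ of $x$, and let $\Phi$ consist of the triples that meet $(q\cup q')\cap A$.
For $v\in V$, the flip $\sigma$ given by $l$, $v$ and $\Phi$ belongs to $\fix(q)$.
Cyclic permutations act transitively on the subsets of a triple of any given size.
So for each $F\in\fin(A)$, there is a rotation $\rho$ that is trivial on the triples in $\Phi$ and satisfies $\rho F=\sigma F$.
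As $\rho\in\fix(q')$, we have $F\in x$ if and only if $\sigma F\in x$. Thus $\sigma$ fixes $x$.
Since $v$ is arbitrary, $\fix(q\cup\{x\})$ acts transitively on the infinite set $Y_l$.

For (C3), let $q\subseteq S$ be finite.
Each member of $C_n$ is supported by some $R_{n,v}$ together with finitely many atoms.
So we may assume that
\[
q=F\cup\{R_{n,v}\mid n<n_0,\ v\in U\},
\]
where $F\in\fin(A)$, $n_0\in\omega$, and $U$ is a finite subspace of $V$.
Let $w\in\fin(A)$, and let $\Phi$ consist of the triples that meet $F\cup w$.
If $n\geqslant n_0$, then the flips given by $n$ and $\Phi$ show that $y_{n,v}$ has an infinite orbit under $\fix(q\cup\{w\})$.
If $v\notin U$, choose $f\in V$ orthogonal to $U$ with $f\cdot v=1$.
All but finitely many standard basis vectors $e$ are orthogonal to $f$ and to every $t$ occurring in $\Phi$.
The corresponding transvections belong to $\fix(q\cup\{w\})$ and send $y_{n,v}$ to $y_{n,v+e}$, so the orbit is again infinite.
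Hence only the finitely many $y_{n,v}$ with $n<n_0$ and $v\in U$ can have a finite orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The members of each $C_n$ are binary relations on $A$, so $\Pow(A^2)$ maps onto $Y=\bigcup_nY_n$ in $\mathcal{V}$, and therefore in $N$.
The extension given by Lemmas~\ref{forcing} and~\ref{triples} has no new subsets of $\fin(A)$.
Hence $X$ is still $\Pow(\fin(A))$ there, and $\Pow(A^2)$ maps onto $\Pow(X)=\Pow^2(\fin(A))$.

It follows that $\Pow^{n+1}(\fin(A))$ injects into $\Pow^n(A^2)$ for all $n\geqslant2$.
On the other hand, Kuratowski pairs give $A^2\subseteq\fin(\fin(A))\subseteq\Pow(\fin(A))$.
The Cantor--Bernstein theorem completes the proof.
\end{proof}

\end{document}
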